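\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=black,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nt}{\overset{\scriptscriptstyle\angle}{\to}}
\newcommand{\av}[1]{\langle #1\rangle_z}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
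\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Exceptional sets of matrix-valued AC measures]{Singular parts of matrix-valued Aleksandrov--Clark measures and their exceptional sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\{\bmu^\alpha\}_{\alpha\in\cU(n)}$ be the Aleksandrov--Clark measures of a purely contractive $n\times n$ matrix function on the unit disc, and let $\nu$ be a singular measure on the circle. A parameter $\alpha$ is exceptional if $\tr\bmu^\alpha$ and $\nu$ are not mutually singular.

We determine exactly which sets of parameters are exceptional sets. They are the countable unions of the real algebraic sets $\{\alpha:\det(\gamma(\zeta)-\alpha)\equiv0\}$, where $\gamma$ is a real-analytic loop in $\cU(n)$. This gives a necessary and sufficient condition for the Aronszajn--Donoghue theorem to hold along a curve with countably many exceptions. For self-adjoint perturbations of rank $n$ it gives all possible dimensions of the exceptional set: the integers from $0$ to $n^2-1$, except $n^2-2$.

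The main tool is an extension of the angular derivative formula from point masses to arbitrary singular measures.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

D.~Clark \cite{Clark} associated with an inner function $b$ on the unit disc $\D$ the positive measures $\mu^\alpha$ on $\T=\partial\D$ given by
\[
\frac{1-|b(z)|^2}{|\alpha-b(z)|^2}=\int_\T\frac{1-|z|^2}{|\lambda-z|^2}\,\dd\mu^\alpha(\lambda),\qquad|\alpha|=1,
\]
and identified them as the spectral measures of a family of rank one perturbations. The formula makes sense for every analytic $b:\D\to\D$, and two classical facts govern the singular parts of these measures. By the Aronszajn--Donoghue theorem \cite{Aronszajn,Donoghue}, they are mutually singular for distinct $\alpha$. Their point masses are the reciprocals of the moduli of the Carath\'eodory angular derivatives of $b$, see \cite{Sarason}.

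Perturbations of rank $n$ lead to $n\times n$ matrix functions $b$ and to matrix-valued measures $\bmu^\alpha$ indexed by the unitary group $\cU(n)$. Direct sums show that mutual singularity is then lost. One therefore fixes a singular measure $\nu$ and studies the \emph{exceptional set}
\[
\cX(b,\nu):=\{\alpha\in\cU(n):\ \tr\bmu^\alpha\text{ and }\nu\text{ are not mutually singular}\}.
\]

Several results say that this set is small. For self-adjoint perturbations, C.~Liaw and S.~Treil \cite{LT} proved that it is countable on each line with a positive definite direction. Liaw, R.~T.~W.~Martin and Treil \cite[Theorem 5.1]{LMT} proved that there are only countably many exceptional parameters on a $C^1$ curve in $\cU(n)$ with sign definite logarithmic derivative. Again in the self-adjoint setting, Liaw, Treil and A.~Volberg \cite{LTV} bounded the Hausdorff dimension of the exceptional set by $n^2-1$; they left open whether the set is Borel. Recently Liaw, E.~Saksman and Treil \cite{LST} extended the countability theorem and the dimension bound to trace class perturbations, under positivity assumptions, and asked whether positivity is needed along a line. An earlier result on multiplicities is due to J.~Howland \cite{Howland}.

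In this paper we describe the exceptional sets completely. Our main result, Theorem \ref{t:main}, says that a subset of $\cU(n)$ equals $\cX(b,\nu)$ for some $b$ and $\nu$ \emph{if and only if} it is a countable union of sets
\begin{equation}\label{e:Z}
Z(\gamma):=\{\alpha\in\cU(n):\ \det(\gamma(\zeta)-\alpha)=0\ \text{ for all }\zeta\in\T\},
\end{equation}
with real-analytic $\gamma:\T\to\cU(n)$. In the ``if'' part, $\nu$ can be any prescribed singular measure which is not purely atomic, and $b$ can be taken inner. Theorem \ref{t:mult} gives the corresponding description of the spectral multiplicities.

The starting point is Section \ref{s:CAD}. It was shown in \cite{LMT} that the point masses of $\bmu^\alpha$ are the inverses of angular derivatives on suitable subspaces. For the singular continuous part, \cite{LMT} gives an inclusion for the range of the density. Theorem \ref{t:density} replaces this inclusion by an equality and extends the point mass formula to every singular $\nu$: two matrix functions, independent of $\alpha$, determine all the densities $\dd\bmu^\alpha/\dd\nu$. For scalar $b$, a related notion of relative angular derivative was studied by J.~E.~Shapiro \cite{Shapiro}. In Section \ref{s:inverse} we solve the inverse problem, and in Section \ref{s:main} we combine the two results.

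Section \ref{s:strong} contains the consequences for curves and for dimensions. A curve $\alpha(t)$ has countably many exceptional parameters for all $b$ and $\nu$ if and only if $\det(\alpha(t)-\beta)$ has countably many zeros for each unitary $\beta$. No smoothness or positivity is involved. On a real-analytic curve, either all parameters or only countably many are exceptional.

Section \ref{s:sa} treats the self-adjoint families of \cite{LTV}. The dimension of a non-empty exceptional set is always one of the integers $0,1,\dots,n^2-1$ other than $n^2-2$, and each of these occurs. We also answer the question from \cite{LST}. Along an indefinite direction of finite rank the exceptional set is countable or the whole line, while along an indefinite trace class direction it can be any non-empty $F_\sigma$ set. So the algebraic structure found here is specific to finite rank.

\section{Preliminaries}

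\subsection{Matrix-valued Aleksandrov--Clark measures}
We follow the notation of \cite{LMT}. Let $\sS(n)$ be the set of analytic $n\times n$ matrix functions with $\|b(z)\|<1$ on $\D$. Such a function is \emph{inner} if its boundary values are unitary Lebesgue a.e. Put
\[
p_z(\lambda):=\frac{1-|z|^2}{|1-\bar z\lambda|^2},\qquad \cP\tau(z):=\int_\T p_z\,\dd\tau .
\]
For $\alpha\in\cU(n)$, the measure $\bmu^\alpha$ is defined by $\cP\bmu^\alpha=\re H_\alpha$, where $H_\alpha=(I+b\alpha^*)(I-b\alpha^*)^{-1}$. Equivalently,
\begin{equation}\label{e:Poisson}
\cP\bmu^\alpha=(I-b\alpha^*)^{-1}(I-bb^*)(I-\alpha b^*)^{-1}\qquad\text{on }\D.
\end{equation}
We write $z\nt\lambda$ for non-tangential convergence. The \emph{directional carrier} from \cite{LMT} is
\[
\bS_\alpha(\lambda):=\Big\{x\in\C^n:\ \lim_{z\nt\lambda}b(z)^*x=\alpha^*x\Big\}.
\]
The orthogonal projection onto a subspace $E$ is $P_E$, and $W^{[-1]}$ is the Moore--Penrose inverse of a matrix $W$. Finite sets count as countable.

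\subsection{Densities and the relative Fatou theorem}
By a \emph{singular measure} we mean a non-zero finite positive Borel measure which is singular with respect to Lebesgue measure. Given such a measure $\nu$, we write $\dd\tau/\dd\nu$ for the density of the $\nu$-absolutely continuous part of $\tau$, and set
\[
W_\alpha:=\frac{\dd\bmu^\alpha}{\dd\nu},\qquad \av f:=\frac{\cP[f\nu](z)}{\cP\nu(z)} .
\]
Thus $\alpha\in\cX(b,\nu)$ exactly when $W_\alpha\ne0$ on a set of positive $\nu$-measure. We use the following classical theorem; for the statement about quotients see \cite{Doob}.

\begin{thm}\label{t:Fatou}
Let $\nu$ be a singular measure and $\tau$ a complex measure on $\T$. For $\nu$-a.e.\ $\lambda$,
\[
\cP\nu(z)\to\infty\quad\text{and}\quad\frac{\cP\tau(z)}{\cP\nu(z)}\to\frac{\dd\tau}{\dd\nu}(\lambda)\qquad\text{as }z\nt\lambda .
\]
For Lebesgue a.e.\ $\lambda$ we have $\cP\nu(z)\to0$ as $z\nt\lambda$.
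\end{thm}

We apply it entrywise to vectors and matrices.

\subsection{Semialgebraic sets}\label{ss:semialg}
A \emph{cell} of dimension $d$ is a semialgebraic real-analytic submanifold of a Euclidean space which is analytically diffeomorphic to $\R^d$. Every semialgebraic set is a finite union of cells, and its dimension is the largest of their dimensions. A semialgebraic subset of a $d$-dimensional cell with empty relative interior has dimension less than $d$. See \cite[Chapter 2]{BCR} for these facts. This dimension agrees with Hausdorff dimension, and we denote both by $\dim$. A negative upper bound for the dimension means that the set is empty.

We also need a simple observation. For a real-analytic matrix function on a connected manifold, the dimension of the kernel equals its minimum outside the zero set of a minor which does not vanish identically. This zero set is nowhere dense, and it is finite if the manifold is $\T$.

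\section{Angular derivative with respect to a singular measure}\label{s:CAD}

We begin by computing all the densities $W_\alpha$ at once. Let $\cV$ be the real algebraic set of $n\times n$ partial isometries, that is, of matrices with $vv^*v=v$.

\begin{thm}\label{t:density}
Let $b\in\sS(n)$ and let $\nu$ be a singular measure. There are Borel matrix functions $v:\T\to\cV$ and $D\ge0$ with the following properties, where $E(\lambda):=\ran v(\lambda)$.
\begin{enumerate}
\item For $\nu$-a.e.\ $\lambda$ we have $v(\lambda)=\lim_{z\nt\lambda}P_{E(\lambda)}b(z)$.
\item For every $\alpha\in\cU(n)$ and $\nu$-a.e.\ $\lambda$,
\begin{equation}\label{e:range}
\ran W_\alpha(\lambda)=E(\lambda)\cap\bS_\alpha(\lambda)=\ker(v(\lambda)^*-\alpha^*).
\end{equation}
\item Let $Q_\alpha:=P_{\ker(v^*-\alpha^*)}$. Then for every $\alpha\in\cU(n)$,
\[
W_\alpha=(Q_\alpha DQ_\alpha)^{[-1]}\qquad\nu\text{-a.e.}
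\]
\end{enumerate}
\end{thm}

\begin{remark*}
The null sets may depend on $\alpha$, but $v$ and $D$ do not. For $\nu=\delta_\lambda$ the theorem corresponds to \cite[Theorems 7.4 and 8.3]{LMT}. There $E(\lambda)$ is the space of Carath\'eodory codirections, and $Q_\alpha DQ_\alpha$ is $\lambda$ times the angular derivative of $b\alpha^*$ on $\ran Q_\alpha$. In general we obtain $D$ as a weak limit along a subsequence, and we do not claim that it is unique.
\end{remark*}

\subsection{A Julia type quotient}
For a matrix $W\ge0$ and $x\in\C^n$ let
\[
q(W,x):=\sup_{\xi\in\C^n}\big\{2\re(x,\xi)-(W\xi,\xi)\big\}.
\]
This equals $(W^{[-1]}x,x)$ if $x\in\ran W$, and $+\infty$ otherwise. For $x,y\in L^1(\nu;\C^n)$ and $z\in\D$ define the vector
\[
J_z(x,y):=\cP\nu(z)^{1/2}\,\big(I-b(z)b(z)^*\big)^{-1/2}\big(\av x-b(z)\av y\big).
\]
It is linear in the pair $(x,y)$ and does not involve $\alpha$. Nevertheless, it recovers each $W_\alpha$.

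\begin{lemma}\label{l:Julia}
Let $\alpha\in\cU(n)$ and $x\in L^1(\nu;\C^n)$. Then
\begin{align}
\|J_z(x,\alpha^*x)\|^2&\le\av{q(W_\alpha,x)}&&\text{for all }z\in\D,\label{e:upper}\\
\liminf_{z\nt\lambda}\|J_z(x,\alpha^*x)\|^2&\ge q(W_\alpha(\lambda),x(\lambda))&&\text{for $\nu$-a.e. }\lambda.\label{e:lower}
\end{align}
If $q(W_\alpha,x)\in L^1(\nu)$, then $\|J_z(x,\alpha^*x)\|^2\to q(W_\alpha(\lambda),x(\lambda))$ as $z\nt\lambda$, for $\nu$-a.e.\ $\lambda$.
\end{lemma}

\begin{proof}
Put $V_z:=\cP\bmu^\alpha(z)/\cP\nu(z)$. Inverting \eqref{e:Poisson} gives
\[
\|J_z(x,\alpha^*x)\|^2=(V_z^{-1}\av x,\av x)=q(V_z,\av x).
\]
Since $V_z\ge\av{W_\alpha}$, for each $\xi\in\C^n$ we have
\[
2\re(\av x,\xi)-(V_z\xi,\xi)\le\av{2\re(x,\xi)-(W_\alpha\xi,\xi)}\le\av{q(W_\alpha,x)}.
\]
This proves \eqref{e:upper}. By Theorem \ref{t:Fatou}, $V_z\to W_\alpha(\lambda)$ and $\av x\to x(\lambda)$ for $\nu$-a.e.\ $\lambda$. As a supremum of continuous functions, $q$ is lower semicontinuous, and \eqref{e:lower} follows. For the last assertion, apply Theorem \ref{t:Fatou} to the right side of \eqref{e:upper}.
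\end{proof}

As a first consequence we recover \cite[Proposition 4.1]{LMT}.

\begin{cor}\label{c:carrier}
For each $\alpha$ we have $\ran W_\alpha(\lambda)\subset\bS_\alpha(\lambda)$ for $\nu$-a.e.\ $\lambda$.
\end{cor}

\begin{proof}
Let $x=W_\alpha\xi$, where $\xi$ is a standard basis vector. Then $q(W_\alpha,x)=(W_\alpha\xi,\xi)$ is integrable. So for $\nu$-a.e.\ $\lambda$,
\[
\|(I-b(z)\alpha^*)\av x\|\le\cP\nu(z)^{-1/2}\|J_z(x,\alpha^*x)\|\to0\qquad\text{as }z\nt\lambda.
\]
With $e=x(\lambda)$ this gives $b(z)\alpha^*e\to e$. Hence
\[
\|b(z)^*e-\alpha^*e\|^2\le2\|e\|^2-2\re(e,b(z)\alpha^*e)\to0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:density}}
Throughout the proof ``a.e.'' refers to $\nu$.

We first construct $v$. For a countable set $\mathcal A\subset\cU(n)$ consider the Borel field of subspaces $\sum_{\beta\in\mathcal A}\ran W_\beta(\lambda)$. Choose $\mathcal A$ so that the $\nu$-integral of the dimension of this field is maximal; the union of a maximizing sequence of sets will do. Call the resulting field $E(\lambda)$. By maximality, for every $\alpha$,
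\begin{equation}\label{e:inE}
\ran W_\alpha\subset E\qquad\text{a.e.}
\end{equation}

If $x\in\bS_\beta(\lambda)$, then $b(z)^*x$ converges and $(I-b(z)b(z)^*)^{1/2}x\to0$ as $z\nt\lambda$. Both properties pass to linear combinations. By Corollary \ref{c:carrier}, for a.e.\ $\lambda$ they hold for all $x\in E(\lambda)$. Thus the limit
\[
v(\lambda)^*:=\lim_{z\nt\lambda}b(z)^*P_{E(\lambda)}
\]
exists a.e., is isometric on $E(\lambda)$, and vanishes on $E(\lambda)^\perp$. This proves (i).

The equality $v^*x=\alpha^*x$ forces $\|P_Ex\|=\|x\|$, that is, $x\in E$. This gives the second equality in \eqref{e:range}. By \eqref{e:inE} and Corollary \ref{c:carrier},
\begin{equation}\label{e:easy}
\ran W_\alpha\subset\ran Q_\alpha\qquad\text{a.e.}
\end{equation}

Next we construct $D$. Where $E=\{0\}$ we put $D=0$, and there is nothing more to prove. The rest of $\T$ splits into countably many Borel sets $\Omega$, on each of which $E(\lambda)$ has a basis $W_{\beta_k}(\lambda)\xi_k$, $1\le k\le d$, with fixed $\beta_k\in\mathcal A$ and fixed standard basis vectors $\xi_k$. It suffices to work on one such $\Omega$. Put
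\[
e_k:=(W_{\beta_k}\xi_k,\xi_k)^{-1/2}\,W_{\beta_k}\xi_k\ \text{ on }\Omega,\qquad e_k:=0\ \text{ off }\Omega.
\]
Then $q(W_{\beta_k},e_k)=\mathbf 1_\Omega$ and $v^*e_k=\beta_k^*e_k$ a.e. Also $\|e_k\|^2\le\|W_{\beta_k}\|$, so $e_k$ is integrable.

For $c\in L^\infty(\nu;\C^d)$ and $x=\sum_kc_ke_k$ define
\[
T_zc:=J_z(x,v^*x)=\sum_{k=1}^dJ_z(c_ke_k,\beta_k^*c_ke_k).
\]
Applying \eqref{e:upper} to each term, we get
\begin{equation}\label{e:T}
\|T_zc\|^2\le d\,\av{\|c\|^2}.
\end{equation}
Define $d\times d$ matrices $G_z$ by $(G_za,a)=\|T_za\|^2$ for constant $a\in\C^d$. They satisfy $0\le G_z\le dI$. Expanding the square and using Theorem \ref{t:Fatou}, we see that $\av{\|c-c(\lambda)\|^2}\to0$ as $z\nt\lambda$, for a.e.\ $\lambda$. So \eqref{e:T}, applied to $c-c(\lambda)$, yields
\begin{equation}\label{e:freeze}
\|T_zc\|^2-(G_zc(\lambda),c(\lambda))\to0\qquad\text{as }z\nt\lambda,\text{ for a.e. }\lambda.
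\end{equation}
Choose $r_j\to1^-$ so that the functions $\lambda\mapsto G_{r_j\lambda}$ converge weak-$*$ in $L^\infty(\nu)$, and let $G\ge0$ be the limit. For $\lambda\in\Omega$ let $D(\lambda)\ge0$ be the matrix which vanishes on $E(\lambda)^\perp$ and satisfies
\[
(D(\lambda)y,y)=(G(\lambda)a,a)\qquad\text{for }y=\sum_ka_ke_k(\lambda).
\]

Now take an arbitrary $\alpha\in\cU(n)$ and $\xi\in\C^n$. Choose a Borel function $\varphi$, positive on $\Omega$ and zero elsewhere, so that the coordinate vector $c$ of $x:=\varphi Q_\alpha\xi$ in the basis $(e_k)$ is bounded; put $c=0$ off $\Omega$. Since $v^*x=\alpha^*x$, we have
\[
T_zc=J_z(x,\alpha^*x).
\]
By \eqref{e:lower} and \eqref{e:T}, $q(W_\alpha,x)\le d\|c\|^2$ a.e. In particular $Q_\alpha\xi\in\ran W_\alpha$ a.e.\ on $\Omega$. Together with \eqref{e:easy}, this proves (ii).

Moreover, $q(W_\alpha,x)$ is integrable. By Lemma \ref{l:Julia} and \eqref{e:freeze}, the uniformly bounded functions $(G_{r_j\lambda}c(\lambda),c(\lambda))$ converge a.e.\ to $q(W_\alpha,x)$. Their weak-$*$ limit is $(Gc,c)$. Dividing by $\varphi^2$, we obtain
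\[
(W_\alpha^{[-1]}Q_\alpha\xi,Q_\alpha\xi)=(DQ_\alpha\xi,Q_\alpha\xi)\qquad\text{a.e.\ on }\Omega.
\]
Letting $\xi$ run over a countable dense set gives $W_\alpha^{[-1]}=Q_\alpha DQ_\alpha$, which is (iii).\hfill\qed

\section{Inner functions with prescribed directional carriers}\label{s:inverse}

We now go from $v$ to $b$. Call a function on $\T$ \emph{piecewise Lipschitz} if $\T$ is a countable union of Borel sets on each of which it is Lipschitz.

\begin{thm}\label{t:inverse}
Let $\nu$ be a singular measure and let $v:\T\to\cV$ be piecewise Lipschitz. There is an inner function $b\in\sS(n)$ with non-tangential limit $v(\lambda)$ at $\nu$-a.e.\ $\lambda$, such that for every $\alpha\in\cU(n)$
\[
\ran W_\alpha=\ker(v^*-\alpha^*)\qquad\nu\text{-a.e.}
\]
\end{thm}

We first interpolate unitary values. The method of extending an isometry to a unitary colligation is standard in interpolation theory, see V.~Katsnelson, A.~Kheifets and P.~Yuditskii \cite{KKY}.

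\begin{lemma}\label{l:unitary}
Let $\nu$ be a singular measure and let $u:\T\to\cU(m)$ be piecewise Lipschitz. There are a finite measure $\sigma$ equivalent to $\nu$ and an analytic contractive $m\times m$ matrix function $\Theta$ such that, for $z\in\D$ and $\eta\in\C^m$,
\begin{equation}\label{e:twosided}
\frac12\,\Delta_z(\eta)\le\int_\T p_z(\lambda)\,\|\eta-u(\lambda)\Theta(z)^*\eta\|^2\,\dd\sigma(\lambda)\le\frac32\,\Delta_z(\eta),
\end{equation}
where $\Delta_z(\eta):=\|\eta\|^2-\|\Theta(z)^*\eta\|^2$.
\end{lemma}

\begin{proof}
By regularity, $\nu$ is carried by disjoint compact sets $F_1,F_2,\dots$ on each of which $u$ is Lipschitz. Then $u$ is Lipschitz on $F_1\cup\dots\cup F_k$, with some constant $C_k\ge1$. The Hermitian kernel
\[
\Pi(\lambda,\zeta):=\frac{I-u(\lambda)u(\zeta)^*}{1-\lambda\bar\zeta}\quad(\lambda\ne\zeta),\qquad\Pi(\lambda,\lambda):=0,
\]
has norm at most $C_kC_l$ on $F_k\times F_l$. Let $\sigma=\sum_k\varepsilon_k\mathbf 1_{F_k}\nu$, with $\varepsilon_k>0$ so small that $\sum_kC_k^2\sigma(F_k)\le1/2$. The kernel then defines a self-adjoint operator $\Pi$ of norm at most $1/2$ on $\cH:=L^2(\sigma;\C^m)$. Put $L:=(I+\Pi)^{1/2}$.

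Let $M$ be multiplication by $\lambda$ on $\cH$. Define $X,Y:\C^m\to\cH$ by $X\eta=\eta$ and $Y\eta=u\eta$. Comparing kernels, we find
\[
L^2-ML^2M^*=\Pi-M\Pi M^*=XX^*-YY^*.
\]
So the map $(LM^*f,X^*f)\mapsto(Lf,Y^*f)$, $f\in\cH$, is an isometry. Its domain and range are graphs of bounded operators from $\cH$ to $\C^m$, so both are closed and have codimension $m$ in $\cH\oplus\C^m$. Extend it to a unitary operator $U^*$. In terms of operator rows,
\begin{equation}\label{e:row1}
[\,ML,\ X\,]\,U=[\,L,\ Y\,].
\end{equation}
Let $U_{jk}$ be the blocks of $U$, and set
\[
R(z):=U_{21}(I-zU_{11})^{-1},\qquad\Theta(z):=U_{22}+zR(z)U_{12}.
\]
Then
\begin{equation}\label{e:row2}
[\,zR(z),\ I\,]\,U=[\,R(z),\ \Theta(z)\,].
\end{equation}

Multiplying \eqref{e:row2} by its adjoint gives $\Delta_z(\eta)=(1-|z|^2)\|R(z)^*\eta\|^2$, so $\Theta$ is contractive. Multiplying \eqref{e:row1} by the adjoint of \eqref{e:row2} gives $(I-\bar zM)LR(z)^*=X-Y\Theta(z)^*$. Hence the integral in \eqref{e:twosided} equals $(1-|z|^2)\|LR(z)^*\eta\|^2$. It remains to use $\frac12I\le L^2\le\frac32I$.
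\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inverse}]
Pick two points $\lambda_\pm$ which are not atoms of $\nu$. Add unit masses at these points to $\nu$, and redefine $v(\lambda_\pm)=\pm I$. It suffices to prove the theorem for the new data. Apply Lemma \ref{l:unitary} with $m=2n$ to the unitary dilation
\[
u:=\begin{pmatrix}v&I-vv^*\\ I-v^*v&v^*\end{pmatrix}.
\]

If $\Delta_z(\eta)=0$, then the integrand in \eqref{e:twosided} vanishes at $\lambda_\pm$. So $\eta=\Theta(z)^*\eta=-\eta$, and thus $\Theta\in\sS(2n)$. The left inequality in \eqref{e:twosided} gives $\Delta_z(\eta)\le8\|\eta\|^2\cP\sigma(z)$, so $\Theta$ is inner. The right inequality and the Cauchy--Schwarz inequality give
\[
\Big\|\frac{\cP[u^*\sigma](z)}{\cP\sigma(z)}\,\eta-\Theta(z)^*\eta\Big\|^2\le\frac{3\|\eta\|^2}{2\,\cP\sigma(z)}.
\]
By Theorem \ref{t:Fatou}, $\Theta(z)\to u(\lambda)$ as $z\nt\lambda$, for $\nu$-a.e.\ $\lambda$.

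Let $\phi$ be a scalar singular inner function with $|\phi|=e^{-\cP\nu}$. It has non-tangential limit $0$ at $\nu$-a.e.\ point. Using the $n\times n$ blocks of $\Theta$, define
\[
s:=\Theta_{12}(I-\phi\Theta_{22})^{-1},\qquad b:=\Theta_{11}+\phi s\Theta_{21}.
\]
Then $b(z)\to v(\lambda)$ as $z\nt\lambda$, for $\nu$-a.e.\ $\lambda$. Also $[\,I,\ \phi s\,]\,\Theta=[\,b,\ s\,]$. Fix $z\in\D$ and $\xi\in\C^n$, and omit the argument $z$. For $\eta:=(\xi,\bar\phi s^*\xi)$ we get $\Theta^*\eta=(b^*\xi,s^*\xi)$, and therefore
\begin{equation}\label{e:defect}
\|\xi\|^2-\|b^*\xi\|^2=\Delta_z(\eta)+(1-|\phi|^2)\|s^*\xi\|^2.
\end{equation}
This shows that $b\in\sS(n)$. The entries of $s$ are quotients of bounded analytic functions, so they have finite boundary values Lebesgue a.e. Hence \eqref{e:defect} also shows that $b$ is inner.

Fix $\alpha$ and let $Q:=P_{\ker(v^*-\alpha^*)}$. Corollary \ref{c:carrier} gives $\ran W_\alpha\subset\ran Q$ $\nu$-a.e. For the opposite inclusion, note that $Qv=Q\alpha$ and $Q(I-vv^*)=0$. The first component of $\eta-u\Theta^*\eta$ is $\xi-vb^*\xi-(I-vv^*)s^*\xi$, and $Q$ maps it to $Q(I-\alpha b^*)\xi$. So \eqref{e:twosided} and \eqref{e:defect} imply
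\[
\int_\T p_z(\lambda)\,\|Q(\lambda)(I-\alpha b(z)^*)\xi\|^2\,\dd\sigma(\lambda)\le\frac32\big(\|\xi\|^2-\|b(z)^*\xi\|^2\big).
\]
By \eqref{e:Poisson}, this says that $\cP[Q\sigma]\le\frac32\cP\bmu^\alpha$ on $\D$. Thus $Q\sigma\le\frac32\bmu^\alpha$. Since $\dd\sigma/\dd\nu>0$, we get $\ran Q\subset\ran W_\alpha$ $\nu$-a.e.
\end{proof}

\section{Description of the exceptional sets}\label{s:main}

The function $v$ in Theorem \ref{t:density} is only known to be measurable, while Theorem \ref{t:inverse} requires some regularity. We now show that this difference is invisible at the level of multiplicities.

\begin{defn}
A \emph{loop} is a real-analytic map $\gamma:\T\to\cU(n)$, possibly constant. We put
\[
m_\gamma(\alpha):=\min_{\zeta\in\T}\dim\ker(\gamma(\zeta)-\alpha).
\]
\end{defn}

The set $Z(\gamma)$ from \eqref{e:Z} is $\{\alpha:m_\gamma(\alpha)\ge1\}$. It is real algebraic, being the common zero set of a family of polynomials. It can be empty, as for $\gamma(\zeta)=\zeta I$.

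\begin{thm}\label{t:main}
Let $\nu$ be a singular measure on $\T$.
\begin{enumerate}
\item For every $b\in\sS(n)$ there are countably many loops $\gamma_j$ such that
\begin{equation}\label{e:main}
\cX(b,\nu)=\bigcup_jZ(\gamma_j).
\end{equation}
\item If $\nu$ is not purely atomic, then for every countable family of loops $\gamma_j$ there is an inner $b\in\sS(n)$ satisfying \eqref{e:main}.
\end{enumerate}
\end{thm}

\begin{remark*}
The purely atomic case is settled directly by Theorems \ref{t:density} and \ref{t:inverse}. If $\nu$ is carried by its atoms $\lambda_j$, then its exceptional sets are exactly the sets $\bigcup_j\{\alpha:\det(v_j-\alpha)=0\}$, with one arbitrary $v_j\in\cV$ for each atom.
\end{remark*}

We prove Theorem \ref{t:main} together with the following finer statement.

\begin{thm}\label{t:mult}
Let $b\in\sS(n)$ and let $\nu$ be a singular measure. There are countably many disjoint Borel sets $\Omega_j$ of positive measure, whose union carries $\nu$, and loops $\gamma_j$, such that for every $\alpha\in\cU(n)$
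\begin{equation}\label{e:mult}
\rank W_\alpha(\lambda)=m_{\gamma_j}(\alpha)\qquad\text{for $\nu$-a.e. }\lambda\in\Omega_j.
\end{equation}
Conversely, if $\nu$ has no atoms, then for any such sets $\Omega_j$ and any loops $\gamma_j$ there is an inner $b\in\sS(n)$ satisfying \eqref{e:mult} for every $\alpha$.
\end{thm}

In particular, a single countable partition makes all the multiplicity functions $\rank W_\alpha$ piecewise constant.

\subsection{Two lemmas}

\begin{lemma}\label{l:cells}
Let $\pi$ be a finite positive Borel measure on $\cV$. There are countably many cells $N_j\subset\cV$ and disjoint Borel sets $B_j\subset N_j$ of positive measure, whose union carries $\pi$, such that $\pi(B_j\cap Y)=0$ for every semialgebraic $Y\subset\cV$ with $\dim Y<\dim N_j$.
\end{lemma}

\begin{proof}
For $0\le d\le\dim\cV$, let $C_d$ have the largest measure among all countable unions of cells in $\cV$ of dimension at most $d$. Put $C_{-1}=\varnothing$. By maximality, $\pi(Y\setminus C_d)=0$ for each semialgebraic $Y\subset\cV$ with $\dim Y\le d$. In particular, the union of the sets $C_d\setminus C_{d-1}$ carries $\pi$. Up to a null set, $C_d\setminus C_{d-1}$ is covered by the sets $N\setminus C_{d-1}$, where $N$ runs over the $d$-dimensional cells forming $C_d$. Make all these sets disjoint and discard those of measure zero.
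\end{proof}

\begin{lemma}\label{l:loop}
For each cell $N\subset\cV$ there is a loop $\gamma$ such that
\[
m_\gamma(\alpha)=\min_{v\in N}\dim\ker(v-\alpha)\qquad\text{for all }\alpha\in\cU(n).
\]
\end{lemma}

\begin{proof}
Let $v\in\cV$, and let $w$ be a partial isometry with initial space $\ker v$ and range $\ker v^*$. The matrices $v+e^{i\theta}w$ are unitary, and we claim that
\begin{equation}\label{e:complete}
\min_{\theta\in\R}\dim\ker(v+e^{i\theta}w-\alpha)=\dim\ker(v-\alpha).
\end{equation}
Indeed, $vx=\alpha x$ implies $x\perp\ker v$, so $wx=0$. This gives the inequality $\ge$. For the other one, note that a non-zero minor of $v-\alpha$ remains non-zero for $v+\zeta w-\alpha$, for all but finitely many $\zeta\in\C$.

Locally, $w$ can be chosen to depend analytically on $v$. Fix $v_0\in N$ and a corresponding $w_0$. For $v\in N$ near $v_0$ the matrix
\[
F:=v+(I-vv^*)w_0(I-v^*v)
\]
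is invertible. It agrees with $v$ on $(\ker v)^\perp$ and maps $\ker v$ onto $\ker v^*$. So its unitary part $F(F^*F)^{-1/2}$ has the form $v+w(v)$, with $w(v)$ as required.

Let $\psi:\R^d\to N$ be an analytic parametrization of a small neighborhood of $v_0$ in $N$. Define a real-analytic map $g:\R^{d+1}\to\cU(n)$ by
\[
g(s,\theta):=\psi(s)+e^{i\theta}w(\psi(s)).
\]
By Section \ref{ss:semialg}, the minimum of $\dim\ker(v-\alpha)$ over $N$ is attained in every non-empty open subset of $N$. By \eqref{e:complete}, it therefore equals $\min_p\dim\ker(g(p)-\alpha)$.

For fixed $k$, the sets $\{\alpha:\dim\ker(g(p)-\alpha)\ge k\}$ are real algebraic. By Hilbert's basis theorem, their intersection over all $p\in\R^{d+1}$ equals the intersection over finitely many $p$. Doing this for $k=1,\dots,n$, we get a finite set $\mathcal F\subset\R^{d+1}$ on which the minimum over $p$ is attained for every $\alpha$. Take a trigonometric polynomial $h:\T\to\R^{d+1}$ whose range contains $\mathcal F$, and put $\gamma:=g\circ h$.
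\end{proof}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:mult}}
Take $v$ from Theorem \ref{t:density}, and let $\pi$ be the image of $\nu$ under $v$. Let $N_j$, $B_j$ be given by Lemma \ref{l:cells}, and let $\gamma_j$ be the loop given by Lemma \ref{l:loop} for $N_j$. Put $\Omega_j:=v^{-1}(B_j)$.

For any $\alpha$, the set
\[
\{a\in N_j:\ \dim\ker(a-\alpha)>m_{\gamma_j}(\alpha)\}
\]
is semialgebraic and nowhere dense in $N_j$. Its dimension is thus less than $\dim N_j$, so it meets $B_j$ in a $\pi$-null set. Since $\rank W_\alpha=\dim\ker(v-\alpha)$ $\nu$-a.e.\ by \eqref{e:range}, we obtain \eqref{e:mult}. As $\nu(\Omega_j)>0$, this implies \eqref{e:main}.

For the converse statements, let $\Omega_j$ be disjoint Borel sets of positive measure which contain no atoms of $\nu$. If $\nu$ is not purely atomic, we can find as many such sets as there are loops $\gamma_j$. Put $v(\lambda):=\gamma_j(\lambda)$ on $\Omega_j$, and $v:=0$ elsewhere. Theorem \ref{t:inverse} gives an inner $b$ for which $W_\alpha=0$ $\nu$-a.e.\ off $\bigcup_j\Omega_j$, and
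\[
\rank W_\alpha(\lambda)=\dim\ker(\gamma_j(\lambda)-\alpha)\qquad\text{for $\nu$-a.e. }\lambda\in\Omega_j.
\]
The right side equals $m_{\gamma_j}(\alpha)$ for all but finitely many $\lambda$. So \eqref{e:mult} and \eqref{e:main} hold.\hfill\qed

\subsection{An example}
Singular continuous measures have exceptional sets which point masses cannot produce. Let $n=2$ and $\gamma(\zeta)=\operatorname{diag}(\zeta,\bar\zeta)$. Then $\det(\gamma(\zeta)-\alpha)=1+\det\alpha-\zeta\alpha_{22}-\bar\zeta\alpha_{11}$, so
\[
Z(\gamma)=\left\{\begin{pmatrix}0&\tau\\ \bar\tau&0\end{pmatrix}:\ |\tau|=1\right\}.
\]
By Theorem \ref{t:main}, this circle is an exceptional set. No two of its elements agree on a non-zero vector. For purely atomic $\nu$, however, each exceptional $\alpha$ satisfies $\alpha x=v_jx$ for some $j$ and some $x\ne0$. Every unitary matrix which agrees with $\alpha$ on $x$ is then exceptional too.

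\section{Strong mutual singularity}\label{s:strong}

We now sharpen \cite[Theorem 5.1]{LMT} to a criterion, and then find the size of the exceptional set. For $\beta\in\cU(n)$ put
\[
\Sigma_k(\beta):=\{\alpha\in\cU(n):\ \dim\ker(\alpha-\beta)\ge k\}.
\]

\subsection{Curves with countably many exceptions}

\begin{thm}\label{t:curves}
For an arbitrary map $\alpha:\R\to\cU(n)$ the following are equivalent.
\begin{enumerate}
\item For every $b\in\sS(n)$ and every singular $\nu$, we have $\tr\bmu^{\alpha(t)}\perp\nu$ for all but countably many $t$.
\item For every $\beta\in\cU(n)$, the function $\det(\alpha(t)-\beta)$ has countably many zeros.
\end{enumerate}
\end{thm}

\begin{proof}
Since $Z(\gamma)\subset\Sigma_1(\gamma(1))$, Theorem \ref{t:main} shows that every exceptional set is covered by countably many sets $\Sigma_1(\beta)$. Each $\Sigma_1(\beta)$ is itself an exceptional set, corresponding to a constant loop.
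\end{proof}

\begin{remark*}
The same proof works with any $\sigma$-ideal in place of the countable sets. For example, a Borel measure on $\cU(n)$ vanishes on all exceptional sets if and only if it vanishes on every $\Sigma_1(\beta)$.
\end{remark*}

\begin{cor}\label{c:curves}
Let $b\in\sS(n)$, let $\nu$ be singular, and let $\alpha:\R\to\cU(n)$. Put $\mathcal T:=\{t:\alpha(t)\in\cX(b,\nu)\}$.
\begin{enumerate}
\item If $i\alpha'(t)\alpha(t)^{-1}$ exists and is sign definite for all but countably many $t$, then $\mathcal T$ is countable.
\item If $\alpha$ is real-analytic, then $\mathcal T$ is countable or $\mathcal T=\R$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), fix $\beta$. Suppose that $\alpha$ is differentiable at $t$, and that zeros $t_k\ne t$ of $\det(\alpha(\cdot)-\beta)$ converge to $t$. Take unit vectors with $\alpha(t_k)x_k=\beta x_k$. We may assume that $x_k\to x$, and then $y:=\alpha(t)x=\beta x$. Hence
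\[
((\alpha(t_k)-\alpha(t))x_k,y)=(\beta x_k,\beta x)-(\alpha(t)x_k,\alpha(t)x)=0.
\]
Dividing by $t_k-t$ and passing to the limit, we get $(\alpha'(t)\alpha(t)^{-1}y,y)=0$. So all but countably many zeros are isolated, and Theorem \ref{t:curves} applies.

For (ii), the preimage of a real algebraic set $Z(\gamma_j)$ under a real-analytic curve is either discrete or all of $\R$.
\end{proof}

\subsection{Dimension}
Let $\cX_k(b,\nu)$ be the set of those $\alpha$ for which $\rank W_\alpha\ge k$ on a set of positive $\nu$-measure. Thus $\cX_1=\cX$.

\begin{thm}\label{t:dim}
Let $b\in\sS(n)$ and let $\nu$ be singular.
\begin{enumerate}
\item For $1\le k\le n$, the set $\cX_k(b,\nu)$ is a countable union of real algebraic sets of dimension at most $n^2-k^2$. For every $\nu$, this bound is attained for some $b$.
\item If some $W_\beta$ is invertible on a set of positive $\nu$-measure, then $\dim\cX(b,\nu)=n^2-1$. Otherwise $\dim\cX(b,\nu)\le n^2-3$.
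\end{enumerate}
\end{thm}

Note that $\Sigma_k(\beta)\setminus\Sigma_{k+1}(\beta)$ is a manifold of dimension
\[
2k(n-k)+(n-k)^2=n^2-k^2.
\]
The first term counts the choice of the kernel of $\alpha-\beta$, and the second the choice of $\alpha$ on its orthogonal complement.

\begin{lemma}\label{l:gap}
If a loop $\gamma$ is not constant, then $\dim Z(\gamma)\le n^2-3$.
\end{lemma}

\begin{proof}
Let $\beta_1,\beta_2,\beta_3$ be distinct values of $\gamma$. It is enough to estimate the dimension of $\bigcap_j\Sigma_1(\beta_j)$. We may remove the sets $\Sigma_2(\beta_j)$, whose dimension is at most $n^2-4$. We may also remove those $\alpha$ which agree with two of the matrices, $\beta_j$ and $\beta_l$, on a common line. Indeed, that line lies in the proper subspace $\ker(\beta_j-\beta_l)$, so these $\alpha$ form a set of dimension at most $2(n-2)+(n-1)^2=n^2-3$.

At a remaining point $\alpha$, the kernels of $\alpha-\beta_j$ are three distinct lines, spanned by unit vectors $x_j$. Use local coordinates $\alpha e^{iX}$ with Hermitian $X$. Near $\alpha$, the set $\Sigma_1(\beta_j)$ is the zero set of the argument of the simple eigenvalue of $\beta_j^*\alpha e^{iX}$ close to $1$. The differential of this argument at $X=0$ is $X\mapsto(Xx_j,x_j)$.

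Three distinct rank one orthogonal projections are linearly independent, because a combination of two of them with non-zero coefficients has rank two. So the three differentials are independent, and near $\alpha$ the intersection is a manifold of codimension $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}]
By Theorem \ref{t:mult}, $\cX_k$ is the union of the real algebraic sets $\{m_{\gamma_j}\ge k\}\subset\Sigma_k(\gamma_j(1))$. Theorem \ref{t:inverse} with $v\equiv\beta\in\cU(n)$ gives $\cX_k=\Sigma_k(\beta)$. This proves (i).

We have $m_\gamma(\beta)=n$ if and only if $\gamma\equiv\beta$, and then $Z(\gamma)=\Sigma_1(\beta)$. So the first case of (ii) occurs exactly when some $\gamma_j$ is constant. In the other case Lemma \ref{l:gap} applies to every $\gamma_j$.
\end{proof}

\section{Self-adjoint perturbations}\label{s:sa}

We finish with the setting of \cite{LT,LTV}. Let $A$ be a self-adjoint operator, possibly unbounded, on a Hilbert space $\cH$. Let $B:\C^n\to\cH$ be injective, with range cyclic for $A$. For Hermitian $n\times n$ matrices $\Gamma$ put $A_\Gamma:=A+B\Gamma B^*$, and define matrix measures $\bM^\Gamma$ by
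\[
F_\Gamma(w):=B^*(A_\Gamma-w)^{-1}B=\int_\R\frac{\dd\bM^\Gamma(s)}{s-w}.
\]
Then $\tr\bM^\Gamma$ is a scalar spectral measure of $A_\Gamma$. For a singular measure $\nu$ on $\R$ let
\[
\cX(A,B,\nu):=\{\Gamma:\ \tr\bM^\Gamma\text{ and }\nu\text{ are not mutually singular}\}.
\]
Write $\omega(X):=(X-i)(X+i)^{-1}$ for the Cayley transform of a number or a matrix. It is a rational diffeomorphism of the Hermitian matrices onto an open subset of $\cU(n)$.

\begin{thm}\label{t:sa}
Let $\nu$ be a singular measure on $\R$.
\begin{enumerate}
\item The set $\cX(A,B,\nu)$ is a countable union of sets $\omega^{-1}(Z(\gamma))$.
\item If it is non-empty, its dimension is an integer $d$ with $0\le d\le n^2-1$ and $d\ne n^2-2$.
\item Every line of Hermitian matrices either lies in $\cX(A,B,\nu)$ or meets it in a countable set.
\end{enumerate}
If $\nu$ is not purely atomic, then every union as in \textup{(i)} and every integer as in \textup{(ii)} occurs for some $A$ and $B$.
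\end{thm}

To realize all the dimensions we need an elementary count. Its real case is a well-known fact about sumsets.

\begin{lemma}\label{l:sums}
For each integer $c$ with $1\le c\le n^2$ and $c\ne2$, there is a set $S\subset\C$ with at most $n$ points such that $S+\bar S=\{a+\overline{a'}:a,a'\in S\}$ has exactly $c$ points.
\end{lemma}

\begin{proof}
We show by induction that real $k$-point sets give all integers in $[2k-1,k(k+1)/2]$, and complex ones give all integers in $[2k-1,k^2]$. For $k\le n$ the latter intervals cover the required values. The case $k=1$ is trivial.

The sets $\{0,\dots,k-2\}\cup\{k-2+j\}$ with $1\le j\le k-1$ give the values $2k-2+j$, which fill $[2k-1,3k-3]$. Adding a large real number to a real $(k-1)$-point set creates $k$ new sums. This gives $[3k-3,k(k+1)/2]$ and settles the real case.

Now add to a complex $(k-1)$-point set a point with large imaginary part. This creates $2k-2$ new sums if its real part is that of an old point, and $2k-1$ new sums if its real part is large. So we get $[4k-5,k^2]$. No value is missed, because $4k-5\le k(k+1)/2+1$ is equivalent to $(k-3)(k-4)\ge0$.
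\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sa}]
The function $\Phi:=-F_0^{-1}$ has positive definite imaginary part in the upper half-plane, and the resolvent identity gives $F_\Gamma=(\Gamma-\Phi)^{-1}$. Define $b\in\sS(n)$ by $b(\omega(w))=\omega(\Phi(w))$, and let $\alpha=\omega(\Gamma)$. Then
\[
I-b(\omega(w))\alpha^*=2i(\Phi(w)+i)^{-1}(\Gamma-\Phi(w))(\Gamma-i)^{-1},
\]
and consequently
\[
H_\alpha(\omega(w))=i\Gamma-i(\Gamma-i)F_\Gamma(w)(\Gamma+i).
\]
Taking real parts, we see that $\bmu^\alpha$ is the image under $\omega$ of the measure $(1+s^2)^{-1}(\Gamma-i)\,\dd\bM^\Gamma(s)\,(\Gamma+i)$. So, if $\tilde\nu$ is the image of $\nu$ under $\omega$,
\[
\cX(A,B,\nu)=\omega^{-1}\big(\cX(b,\tilde\nu)\big).
\]

Statements (i) and (iii) now follow from Theorem \ref{t:main} and Corollary \ref{c:curves}. Each set $\omega^{-1}(Z(\gamma))$ is semialgebraic. For non-constant $\gamma$ its dimension is at most $n^2-3$ by Lemma \ref{l:gap}. For $\gamma\equiv\beta$ it is, away from a set of dimension at most $n^2-4$, either empty or a manifold of dimension $n^2-1$. This proves (ii).

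Conversely, a function $b\in\sS(n)$ comes from some pair $A,B$ whenever the point mass $\bmu^I\{1\}$ is invertible. Indeed, put $\Phi(w):=iH_I(\omega(w))$, so that $b\circ\omega=\omega\circ\Phi$. The Herglotz representation gives $\Phi(iy)/(iy)\to\bmu^I\{1\}$ as $y\to\infty$. Thus $F_0:=-\Phi^{-1}$ has positive imaginary part, and $-iyF_0(iy)$ has a finite invertible limit. Hence $F_0$ is the Cauchy transform of a finite matrix measure $\bM$ with invertible total mass. Take for $A$ multiplication by $s$ in $L^2(\bM)$, and for $B$ the embedding of the constants.

To arrange that $\bmu^I\{1\}$ is invertible, carry out the proof of Theorem \ref{t:main}(ii) for the measure $\tilde\nu+\delta_1$, but with $v(1):=I$. Since $\tilde\nu\{1\}=0$, we still get $\cX(b,\tilde\nu)=\bigcup_jZ(\gamma_j)$. So every union in (i) occurs.

It remains to realize a given $d$. Take $S$ from Lemma \ref{l:sums} with $c=n^2-d$. Let $x(t)\in\C^n$ have the coordinates $e^{at}$, $a\in S$, followed by zeros, and consider the loop of reflections
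\[
\gamma(\zeta):=I-2P_{\C x(\re\zeta)}.
\]
For a unit vector $x$ and $P=P_{\C x}$ we have
\[
(I-2P-\omega(\Gamma))(\Gamma+i)=2i\big(I+iP(\Gamma+i)\big),
\]
and the determinant of the right side is $(2i)^n\,i\,(\Gamma x,x)$. Therefore
\[
\omega^{-1}(Z(\gamma))=\{\Gamma=\Gamma^*:\ (\Gamma x(t),x(t))=0\text{ for }-1\le t\le1\}.
\]
This is a real linear space. Its complexification consists of all complex matrices satisfying the same condition. So its codimension is the dimension of the span of the functions $e^{(a+\overline{a'})t}$, $a,a'\in S$, which is $c$.
\end{proof}

\subsection{Indefinite perturbations}
It is proved in \cite[Theorems 1.1 and 1.2]{LST} that, for bounded $K\ge0$ with cyclic range, the spectral measure of $A+tK$ is singular with respect to $\nu$ for a.e.\ $t$. If $K$ is of trace class, there are only countably many exceptions. The authors of \cite{LST} ask whether these statements hold without the assumption $K\ge0$. They do not: the matrix
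\[
A+tK=\begin{pmatrix}0&1&t\\1&0&0\\t&0&0\end{pmatrix}
\]
has the eigenvalue $0$ for all $t$, although $\ran K$ is cyclic. By Theorem \ref{t:sa}(iii), for $K$ of finite rank the only possible failure is that \emph{every} $t$ is exceptional. In the trace class even this dichotomy is lost, already for $\nu=\delta_0$.

\begin{prop}
For every non-empty $F_\sigma$ set $F\subset\R$ there are self-adjoint trace class operators $A$ and $K$, with $\ran K$ dense, such that $0$ is an eigenvalue of $A+tK$ if and only if $t\in F$.
\end{prop}

\begin{proof}
Suppose first that $F$ is compact. Let $k_s$ be the reproducing kernels of the Sobolev space $W^{1,2}$ on a compact interval containing $F$, and let $\cH$ be the closed span of $\{k_s:s\in F\}$. For a smooth real function $\varphi$, the adjoint of multiplication by $\varphi$ restricts to a bounded operator on $\cH$ which maps $k_s$ to $\varphi(s)k_s$. Let $T$ be this operator for $\varphi(s)=s$. Each $t\in F$ is an eigenvalue of $T$. For real $t\notin F$ the operator $T-t$ is invertible, as we see by taking $\varphi(s)=1/(s-t)$ on $F$.

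Let $C$ be an injective positive trace class operator on $\cH$, and define $A$, $K$ on $\cH\oplus\cH$ by
\[
A+tK=\begin{pmatrix}0&(T^*-t)C\\ C(T-t)&0\end{pmatrix}.
\]
Then $K$ has dense range, and $A+tK$ has a non-trivial kernel exactly when $t\in F$.

In general, write $F$ as a countable union of non-empty compact sets and take the direct sum of these examples. Scale the operators $C$ so that the trace norms are summable.
\end{proof}

\end{document}
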